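\documentclass{amsart}
\usepackage{enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\I}{\mathscr{I}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\Cm}{\mathscr{C}^{\max}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}

\title[Universality of covariance C$^*$-algebras]
{A short proof of the universality of covariance C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Lescure \cite{Les26} attaches covariance C$^*$-algebras $\CC(i)$ to a C$^*$-algebra decomposed over a Coxeter system $(W,S)$, and proves that they have a universal property when the decomposition is of finite type. We prove this theorem by writing down coisometries which asymptotically intertwine the Fock representation with the universal one. The argument uses no Fell bundle and no analysis of the diagonal subalgebra, and it does not assume the boundary amenability of $W$.

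Two hypotheses of the original theorem, the finiteness of $S$ and the faithfulness of the left actions, turn out to be unnecessary. The same coisometries give the approximation properties of $\CC(i)$.
\end{abstract}
\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system and let $A$ be a unital C$^*$-algebra. An expected $W$-decomposition of $A$, in the sense of Lescure \cite{Les26}, is a family of decompositions
\[A=\overline{\sum_{w\in W}L_{i,j}(w)},\qquad i,j\in\I,\]
modelled on the action of a group on a building, with conditional expectations onto the subalgebras $B_i=\overline{L_{i,i}(e)}$. It has a Fock module, on which creation, annihilation and diagonal operators generate the covariance C$^*$-algebras $\CC(i)$. For a group $G$ acting on a locally finite building with combinatorial compactification $\Omega$, these are all equal to $C(\Omega)\rtimes_rG$. The relations satisfied by the creation operators define universal algebras $\Cm(i)$ and surjections $\Phi_i:\Cm(i)\to\CC(i)$. We give a direct proof of the following result.

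\begin{theorem*}[Theorem \ref{main}]
For every expected $W$-decomposition of finite type and every $i\in\I$, the map $\Phi_i:\Cm(i)\to\CC(i)$ is a $*$-isomorphism.
\end{theorem*}

This is the main theorem of Lescure's paper \cite[Theorem 4.18]{Les26}, where it is also assumed that $S$ is finite and that each $B_i$ acts faithfully on the modules $\mathcal X_i(s)$, $s\in S$. His proof builds on work of Hasegawa \cite{Has19} and Klisse \cite{Kli25}. It grades both algebras over $W$, finds a normal form for products of generators, and identifies the two diagonal subalgebras by an induction over ideals in the manner of Katsura \cite{Kat04}. It then combines Exel's theorem on Fell bundles \cite{Exe97} with the amenability of the action of $W$ on its bordification \cite{Lec09,Kli23}. Our proof has two steps.
\begin{itemize}
\item Choose a random prefix of each $z\in W$, so that its law depends continuously and almost equivariantly on $z$ (Proposition \ref{weights}).
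\item Given a covariant representation $\rho$ on a Hilbert space, weight the multiplication map $y\otimes h\mapsto\rho(y)h$ by the square root of this law. The result is a coisometry $R_i$ which almost intertwines the generators (Lemma \ref{intertwine}).
\end{itemize}
It follows that $R_i(\Phi_i(T)\otimes1)R_i^*\to T$ for all $T\in\Cm(i)$, so $\Phi_i$ is injective. Only textbook facts on Coxeter groups and Hilbert modules are used. Since $R_i$ involves only finitely many summands of the Fock module, the same formula shows that $\CC(i)$ inherits nuclearity, exactness, the WEP and the LLP from the algebras $B_k$ (Corollary \ref{approx}).

Both steps have precedents. The first is a form of boundary amenability, and we do not claim its statement as new: L\'ecureux \cite[Proposition 5.1]{Lec09} constructs almost equivariant measures with controlled supports, using the embedding of $W$ in a product of trees \cite{DJ99}. Our colouring of the reflections is that embedding written in terms of reduced words, and meets in the weak order then give a quick way back to $W$. The second step is modelled on Popescu's Poisson kernels \cite{Pop99} and on the usual proof that amenable actions have nuclear crossed products \cite[Section 4.3]{BO08}. For a single correspondence, Hirshberg \cite{Hir05} proved the universality of the Toeplitz algebra without using the gauge expectation, and Skalski and Zacharias \cite{SZ10} obtained approximation properties by compressing the Fock module.

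Section \ref{setting} contains the definitions of \cite{Les26} and, to keep the paper self-contained, the construction of $\Phi_i$. A reader who knows that paper needs only the notation from it. The two steps of the proof occupy Sections \ref{prefixes} and \ref{universal}.

\section{Decompositions and their covariance \texorpdfstring{C$^*$-algebras}{C*-algebras}}\label{setting}

\subsection{The weak order}
Write $l$ for the length function of $(W,S)$. A product $uv$ is called reduced if $l(uv)=l(u)+l(v)$, and in that case we write $u\leq uv$. This is the right weak order. It has the following standard properties \cite[Proposition 3.1.2, Theorem 3.2.1]{BB05}.
\begin{enumerate}[label=\textbf{(W\arabic*)}]
\item For $s\in S$, the map $z\mapsto sz$ is an order isomorphism from $\{z\mid z\ngeq s\}$ onto $\{z\mid z\geq s\}$.
\item Every nonempty subset of $W$ has a meet. Hence every subset with an upper bound has a join.
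\end{enumerate}

Let $P_w\in\ell^\infty(W)$ be the indicator function of $\{z\mid z\geq w\}$. By (W2), $P_uP_v$ is $0$ or $P_{u\vee v}$, so the closed span $\D$ of the $P_w$ is a unital C$^*$-algebra. Its spectrum is Klisse's bordification \cite{Kli23}, and it is written $C(\overline{(W,S)})$ in \cite{Les26}.

The algebra $\D$ is invariant under the translations $\alpha_u(f)(z)=f(u^{-1}z)$. Indeed, (W1) gives $\alpha_s(P_w)=P_{sw}(1-P_s)$ if $w\geq s$, and $\alpha_s(P_w)=P_{sw}+\alpha_s(P_wP_s)$ otherwise. We put $Q_u=\alpha_{u^{-1}}(P_u)$. This is the indicator function of $\{z\mid uz\text{ is reduced}\}$, and $Q_s=1-P_s$.

\subsection{Fock modules}
A product of subspaces means the linear span of the products.

\begin{definition}[\cite{Les26}]
An expected $W$-decomposition of a unital C$^*$-algebra $A$ consists of a nonempty set $\I$, subspaces $L_{i,j}(w)\subset A$ and conditional expectations $E_i:A\to B_i=\overline{L_{i,i}(e)}$, subject to the following conditions for $i,j,k\in\I$, $s\in S$ and $w\in W$.
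\begin{enumerate}[label=\textbf{(D\arabic*)}]
\item $\sum_wL_{i,j}(w)$ is dense in $A$.
\item $L_{i,i}(e)$ is a $*$-subalgebra containing $1_A$, $L_{i,j}(e)=0$ if $i\neq j$, and $L_{i,i}(e)L_{i,j}(w)L_{j,j}(e)=L_{i,j}(w)$.
\item $L_{i,j}(s)L_{j,k}(w)\subset L_{i,k}(sw)+L_{i,k}(w)$, and $L_{i,k}(sw)=\sum_jL_{i,j}(s)L_{j,k}(w)$ if $sw$ is reduced.
\item $L_{i,j}(w)^*=L_{j,i}(w^{-1})$.
\item $E_i(L_{i,i}(w))=0$ if $w\neq e$.
\end{enumerate}
\end{definition}

Fix such a decomposition. Let $X_k=L^2(A,E_k)$ be the GNS Hilbert $B_k$-module, with cyclic vector $\eta_k$. Put $X_{i,k}(w)=\overline{L_{i,k}(w)\eta_k}$ and identify $X_{k,k}(e)$ with $B_k$. A vector of $X_{i,k}(w)$ is always understood to carry its labels $i,k,w$. The Fock module is $\mathcal X=\bigoplus_kX_k$, a Hilbert module over $\prod_kB_k$. Its algebra of adjointable operators is $\LL=\prod_k\LL_{B_k}(X_k)$. The algebra $A$ acts on the left, and we also write $a$ for the image in $\LL$ of $a\in A$.

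\begin{lemma}[\cite{Les26}]\label{fock}
For all $i,k\in\I$ we have $X_k=\bigoplus_{w}X_{i,k}(w)$. If $uv$ is reduced, then $a\eta_j\otimes b\eta_k\mapsto ab\eta_k$ defines a unitary
\[\bigoplus_{j\in\I}X_{i,j}(u)\otimes_{B_j}X_{j,k}(v)\longrightarrow X_{i,k}(uv).\]
\end{lemma}
\begin{proof}
We show by induction on $l(u)$ that $E_k$ vanishes on $L_{i,k}(u)^*L_{i,k}(v)$ whenever $v\neq u$ and $l(v)\geq l(u)$. For $u=e$, use (D2) and (D5). If $u=su'$ is reduced, (D3) and (D4) give
\[L_{i,k}(u)^*L_{i,k}(v)\subset\sum_jL_{j,k}(u')^*\bigl(L_{j,k}(sv)+L_{j,k}(v)\bigr).\]
Both $sv$ and $v$ differ from $u'$ and have length at least $l(u')$, so the induction hypothesis applies. With (D1), this proves the first assertion.

The second assertion is clear for $u=e$. Let $u=s\in S$, $a\in L_{i,j}(s)$, $a'\in L_{i,j'}(s)$, $y\in X_{j,k}(v)$ and $y'\in X_{j',k}(v)$. The axioms give $a^*a'=\delta_{j,j'}E_j(a^*a')+c$ with $c\in L_{j,j'}(s)$. The vector $cy'\in X_{j,k}(sv)$ is orthogonal to $y$, so $\langle ay,a'y'\rangle=\delta_{j,j'}\langle y,E_j(a^*a')y'\rangle$. Thus the map is isometric, and it is onto by (D3). The general case follows by induction on $l(u)$ and associativity of the tensor product.
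\end{proof}

For $x\in X_{i,j}(u)$ and $y\in X_{j,k}(v)$, let $xy\in X_{i,k}(uv)$ be the image of $x\otimes y$ if $uv$ is reduced, and $0$ otherwise. This product is associative. Let $\chi_i:\D\to\LL$ be the $*$-homomorphism for which $\chi_i(f)$ acts on each $X_{i,k}(w)$ as the scalar $f(w)$, and put $p_{i,w}=\chi_i(P_w)$.

The creation operator of $x\in X_{i,j}(u)$ is defined by $x^\dagger y=xy$ for $y\in X_{j,k}(v)$. It is the composition of $\chi_j(Q_u)$, the map $y\mapsto x\otimes y$ and the inclusion of a direct summand. Hence $x^\dagger\in\LL$ and $\|x^\dagger\|\leq\|x\|$. For $a\in L_{i,j}(s)$ we have $(a\eta_j)^\dagger=ap_{j,s}^\perp=p_{i,s}ap_{j,s}^\perp$. So $a$ is the sum of the three operators
\begin{equation}\label{steps}
p_{i,s}ap_{j,s}^\perp=(a\eta_j)^\dagger,\qquad p_{i,s}^\perp ap_{j,s}=(a^*\eta_i)^{\dagger*},\qquad \partial(a):=p_{i,s}ap_{j,s}.
\end{equation}

\begin{definition}[\cite{Les26}]
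We call the operators \eqref{steps} steps from $i$ to $j$. A path operator based at $i$ is an element of $B_i$ or a product $T_1\cdots T_n$, where $T_m$ is a step from $i_{m-1}$ to $i_m$ and $i_0=i_n=i$. These operators generate the covariance C$^*$-algebra $\CC(i)\subset\LL$.
\end{definition}

\subsection{Covariant representations}
From now on the decomposition is of finite type, which means that $\mathcal X_i(s)$ is finitely generated for all $i\in\I$ and $s\in S$, where $\mathcal X_i(w)=\bigoplus_kX_{i,k}(w)$. The module $\mathcal X_i(w)$ is finitely generated exactly when it has a finite frame, that is, a finite family $\F_i(w)$ of vectors $\xi\in X_{i,k(\xi)}(w)$ such that
\[y=\sum_{\xi\in\F_i(w),\ k(\xi)=k}\xi\langle\xi,y\rangle\qquad\text{for all }k\in\I,\ y\in X_{i,k}(w).\]
By Lemma \ref{fock}, multiplying frames along a reduced word gives a frame. We may therefore fix a finite frame $\F_i(w)$ for all $i$ and $w$, with $\F_i(e)=\{\eta_i\}$.

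\begin{definition}[\cite{Les26}]
A covariant representation in a unital C$^*$-algebra $C$ consists of linear maps $\rho:X_{i,j}(u)\to C$ and unital $*$-homomorphisms $\psi_i:\D\to C$ such that, for all $i,j\in\I$, $u\in W$ and $x\in X_{i,j}(u)$,
\begin{enumerate}[label=\textbf{(R\arabic*)}]
\item $\rho(x)\rho(y)=\rho(xy)$ for $y\in X_{j,k}(v)$,
\item $\rho(x)^*\rho(y)=\delta_{j,k}\,\rho(\langle x,y\rangle)\psi_j(Q_u)$ for $y\in X_{i,k}(u)$,
\item $\rho(x)\psi_j(f)=\psi_i(\alpha_u(f))\rho(x)$ for $f\in\D$,
\item $\sum_{\xi\in\F_i(u)}\rho(\xi)\rho(\xi)^*=\psi_i(P_u)$.
\end{enumerate}
Let $\Cm$ be the C$^*$-algebra generated by the universal covariant representation $(\rho,\psi)$. Its steps from $i$ to $j$ are the elements $\rho(x)$ and $\rho(y)^*$ with $x\in X_{i,j}(s)$, $y\in X_{j,i}(s)$ and $s\in S$. Path operators based at $i$ are formed from these steps and $\rho(B_i)$ as before, and they generate $\Cm(i)$.
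\end{definition}

The sum in (R4) is the image of the identity of $\mathcal X_i(u)$ under $\theta_{x,y}\mapsto\rho(x)\rho(y)^*$, where $\theta_{x,y}=x\langle y,\cdot\rangle$. So (R4) is the covariance condition of \cite{Les26}, whatever the frame. By (R1), (R2) and (R4) with $u=e$, the restriction of $\rho$ to each $B_i$ is a unital $*$-homomorphism.

\begin{proposition}[\cite{Les26}]\label{onto}
There is a $*$-homomorphism $\Phi:\Cm\to\LL$ with $\Phi(\rho(x))=x^\dagger$ and $\Phi\circ\psi_i=\chi_i$. It restricts to a surjection $\Phi_i:\Cm(i)\to\CC(i)$.
\end{proposition}
\begin{proof}
For the maps $x\mapsto x^\dagger$ and $\chi_i$, (R1) is associativity, and (R3) holds because $x^\dagger X_{j,k}(v)\subset X_{i,k}(uv)$. Relations (R2) and (R4) say that the maps of Lemma \ref{fock} are isometric and onto. Hence $\Phi$ exists. It maps $\Cm(i)$ into $\CC(i)$, since $L_{j,k}(s)\eta_k$ is dense in $X_{j,k}(s)$.

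The first two operators in \eqref{steps} are images of steps. For the third, let $\xi=b\eta_k$ with $b\in L_{j,k}(s)$, and write $ab=c+d$ with $c\in L_{i,k}(s)$ and $d\in L_{i,k}(e)$. Then $\partial(a)\xi=c\eta_k$, and
\[\partial(a)\xi^\dagger=p_{i,s}(c+d)p_{k,s}^\perp=(c\eta_k)^\dagger=(\partial(a)\xi)^\dagger.\]
By continuity, $\partial(a)\xi\in X_{i,k}(s)$ and $\partial(a)\xi^\dagger=(\partial(a)\xi)^\dagger$ for all $\xi\in X_{j,k}(s)$. Now (R4) gives $\partial(a)=\sum_{\xi\in\F_j(s)}(\partial(a)\xi)^\dagger\xi^{\dagger*}$. Each term is the image of a product of two steps leading from $i$ to $j$, so $\Phi_i$ is onto.
\end{proof}

\section{Random prefixes in a Coxeter group}\label{prefixes}

When the Cayley graph of $W$ is a tree, one gets an almost equivariant random prefix of $z$ by keeping its first $N$ letters, with $N$ uniform in $\{1,\ldots,n\}$. In general we do the same with finitely many counters, one for each colour of reflection.

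\subsection{Colouring the reflections}
Assume in this subsection that $S$ is finite. Then $W$ is a finitely generated linear group \cite[Section 4.2]{BB05}, so it is residually finite by Malcev's theorem \cite{Mal40}. Choose a homomorphism $w\mapsto\bar w$ to a finite group $\Gamma$ which is injective on each finite subgroup of the form $\langle s,t\rangle$ with $s,t\in S$. We call $\bar w$ the colour of $w$.

A reduced word $z=s_1\cdots s_p$ determines the sequence of reflections
\[t_k=s_1\cdots s_{k-1}s_ks_{k-1}\cdots s_1,\qquad 1\leq k\leq p.\]
For $c\in\Gamma$, let $\sigma_c(z)$ be the subsequence formed by the reflections of colour $c$.

This subsequence depends only on $z$. Indeed, two reduced words for $z$ are connected by braid moves $u(sts\cdots)v\to u(tst\cdots)v$ \cite[Theorem 3.3.1]{BB05}. Such a move only reorders one block of consecutive $t_k$. The block lists once each reflection of the finite group $u\langle s,t\rangle u^{-1}$, so its terms have distinct colours. It follows also that $\sigma_c(y)$ is an initial segment of $\sigma_c(z)$ when $y\leq z$.

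Let $N=(N_c)_{c\in\Gamma}$ be a family of positive integers. Write $y\sim_Nz$ if, for every $c$, the sequences $\sigma_c(y)$ and $\sigma_c(z)$ become equal when all terms after the $N_c$-th are deleted. Using (W2), put
\[r_N(z)=\bigwedge\{y\in W\mid y\sim_Nz\}.\]
Clearly $r_N(z)\leq z$. For $s\in S$, define the family $N^s$ by $N^s_{\bar sc\bar s}=N_c+\delta_{c,\bar s}$.

\begin{lemma}\label{equivariance}
If $z\ngeq s$, then $r_{N^s}(sz)=s\,r_N(z)$.
\end{lemma}
\begin{proof}
Let $y\ngeq s$ have reflection sequence $t_1,\ldots,t_p$. Then $sy$ has reflection sequence $s,st_1s,\ldots,st_ps$. Hence $y\sim_Nz$ if and only if $sy\sim_{N^s}sz$.

Moreover no $t_k$ equals $s$, because $l(t_ky)<l(y)$. So an element $w$ satisfies $w\geq s$ exactly when $\sigma_{\bar s}(w)$ begins with $s$. Therefore the $\sim_N$-class $C$ of $z$ lies in $\{w\mid w\ngeq s\}$, while the $\sim_{N^s}$-class of $sz$ lies in $\{w\mid w\geq s\}$ and so equals $sC$. As $\bigwedge C\ngeq s$ and $\bigwedge sC\geq s$, (W1) gives $\bigwedge sC=s\bigwedge C$.
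\end{proof}

\subsection{Averaging}
We now average over $N$. To obtain functions in $\D$, we first cut $z$ down to a prefix lying in a finite set, and we average over this cut as well.

\begin{proposition}\label{weights}
Let $(W,S)$ be any Coxeter system. There is a net of families $(g_w)_{w\in W}$ of nonnegative functions in $\D$, each family having finitely many nonzero members, such that
\[g_w=g_wP_w,\qquad\sum_wg_w^2=1,\qquad\Bigl\|\sum_w\bigl(g_{sw}-\alpha_s(g_w)\bigr)^2\Bigr\|\longrightarrow0\quad\text{for all }s\in S.\]
\end{proposition}
\begin{proof}
Suppose first that $S$ is finite. Let $F_0=\{e\}$, and let $F_{m+1}$ consist of all existing joins of subsets of $F_m\cup SF_m$. These sets are finite and increasing. By (W2), there is a largest element $z_m$ of $F_m$ below any given $z\in W$. We claim that
\begin{equation}\label{interlace}
(sz)_m\geq s\quad\text{and}\quad z_{m-1}\leq s(sz)_m\leq z_{m+1}\qquad\text{for }z\ngeq s,\ m\geq1.
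\end{equation}
Indeed, $sz_{m-1}$ lies in $F_m$ and, by (W1), between $s$ and $sz$. Thus $s\leq sz_{m-1}\leq(sz)_m\leq sz$. By (W1) again, $z_{m-1}\leq s(sz)_m\leq z$. As $s(sz)_m\in F_{m+1}$, the claim follows.

Fix $n\geq1$. Choose $(N,m)$ uniformly in $\Lambda=\{1,\ldots,n\}^\Gamma\times\{1,\ldots,n^2\}$, and put
\[\mu_z=\text{the law of }r_N(z_m),\qquad g_w(z)=\mu_z(w)^{1/2}.\]
Then $\sum_wg_w^2=1$. Since $r_N(z_m)\leq z_m\leq z$ and $z_m\in F_{n^2}$, we have $g_w=g_wP_w$, and only finitely many $g_w$ are nonzero. Each $g_w$ is a function of the finitely many projections $P_v$, $v\in F_{n^2}$, so it belongs to $\D$.

Let $z\ngeq s$. Call $(N,m)\in\Lambda$ good if $N_{\bar s}<n$ and $z_{m-1}\sim_Nz_{m+1}$. As $m$ grows, the sequences $\sigma_c(z_m)$ only get extended, so the $\sim_N$-class of $z_m$ changes at most $\sum_cN_c\leq n|\Gamma|$ times. Each change rules out at most two values of $m$. Hence the proportion of pairs which are not good is at most $(1+2|\Gamma|)/n$.

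For a good pair, all elements between $z_{m-1}$ and $z_{m+1}$ are $\sim_N$-equivalent. So \eqref{interlace} and Lemma \ref{equivariance} give
\[r_{N^s}\bigl((sz)_m\bigr)=s\,r_N\bigl(s(sz)_m\bigr)=s\,r_N(z_m).\]
The map $(N,m)\mapsto(N^s,m)$ sends the good pairs injectively into $\Lambda$, so their contributions cancel in $s\mu_z-\mu_{sz}$. Using $(\sqrt a-\sqrt b)^2\leq|a-b|$, we obtain
\[\sum_w\bigl(g_{sw}(z)-g_w(sz)\bigr)^2\leq\|s\mu_z-\mu_{sz}\|_1\leq\frac{2(1+2|\Gamma|)}{n}.\]
The left side is unchanged when $z$ is replaced by $sz$, so the bound holds for all $z\in W$. Letting $n\to\infty$ settles the case of finite $S$.

In general, let $J\subset S$ be finite and $W_J=\langle J\rangle$. Write $z=\pi(z)z'$, where $\pi(z)\in W_J$ and $z'$ is the shortest element of $W_Jz$. The product $uz'$ is reduced for all $u\in W_J$ \cite[Proposition 2.4.4]{BB05}. Hence $\pi$ is $W_J$-equivariant and $P_w\circ\pi=P_w$ for $w\in W_J$. Compose the functions built for $W_J$ with $\pi$, and put $g_w=0$ for $w\notin W_J$. The resulting family satisfies the first two conditions, and the norm in the third is as small as we wish for $s\in J$.
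\end{proof}

\section{Recovering the universal algebra from the Fock module}\label{universal}

\subsection{Universality}
Represent $\Cm$ faithfully and unitally on a Hilbert space $H$. Each $B_k$ acts on $H$ through $\rho$, so we can form the Hilbert space
\[K=\bigoplus_{k\in\I}X_k\otimes_{B_k}H.\]
The algebra $\LL$ acts on $K$ by $T\mapsto T\otimes1$, and we omit $\otimes1$ from the notation. For $y\in X_k$, let $V_y:H\to K$ be the map $h\mapsto y\otimes h$. With $(g_w)$ as in Proposition \ref{weights}, define operators from $K$ to $H$ by the finite sums
\[R_{i,w}=\sum_{\xi\in\F_i(w)}\rho(\xi)V_\xi^*,\qquad R_i=\sum_{w\in W}\psi_i(g_w)R_{i,w}.\]
We write $Y\approx Z$ when $\|Y-Z\|\to0$ along the net of families $(g_w)$.

\begin{lemma}\label{intertwine}
Let $i,j\in\I$, $u\in S\cup\{e\}$ and $x\in X_{i,j}(u)$. Then
\begin{enumerate}[label=(\roman*)]
\item $R_iR_i^*=1$,
\item $R_ix^\dagger\approx\rho(x)R_j$,
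\item $R_jx^{\dagger*}\approx\rho(x)^*R_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The frame identity and (R1) give
\begin{equation}\label{mult}
R_{i,w}V_y=\delta_{v,w}\,\rho(y)\qquad\text{for }y\in X_{i,k}(v).
\end{equation}
Hence $R_{i,w}R_{i,v}^*=\delta_{v,w}\psi_i(P_w)$ by (R4). So every finitely supported family $(f_w)$ of real functions in $\D$ satisfies
\begin{equation}\label{square}
\Bigl(\sum_w\psi_i(f_w)R_{i,w}\Bigr)\Bigl(\sum_w\psi_i(f_w)R_{i,w}\Bigr)^*=\psi_i\Bigl(\sum_wf_w^2P_w\Bigr).
\end{equation}
Taking $f_w=g_w$ proves (i).

We have $R_{i,uw}x^\dagger=\rho(x)R_{j,w}$, since by \eqref{mult} and (R1) both sides send $y\otimes h$ to $\delta_{v,w}\rho(xy)h$ for $y\in X_{j,k}(v)$. With (R3), this gives
\[R_ix^\dagger-\rho(x)R_j=\Bigl(\sum_w\psi_i\bigl(g_{uw}-\alpha_u(g_w)\bigr)R_{i,uw}\Bigr)x^\dagger.\]
By \eqref{square}, the norm of this operator is at most $\|\sum_w(g_{uw}-\alpha_u(g_w))^2\|^{1/2}\|x\|$. This proves (ii).

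For $u=e$, (iii) is (ii) applied to $x^*\in B_i$. Let $u=s\in S$. From (i), (ii) and (R4) we get
\[R_jp_{j,s}R_j^*=\sum_{\xi\in\F_j(s)}(R_j\xi^\dagger)(R_j\xi^\dagger)^*\approx\sum_{\xi\in\F_j(s)}\rho(\xi)\rho(\xi)^*=\psi_j(P_s).\]
Then (R2), together with (ii) applied to $\langle x,x\rangle\in B_j$, gives
\[R_jx^{\dagger*}x^\dagger R_j^*=R_j\langle x,x\rangle(1-p_{j,s})R_j^*\approx\rho(\langle x,x\rangle)\psi_j(1-P_s)=\rho(x)^*\rho(x).\]
Also $R_ix^\dagger R_j^*\approx\rho(x)$ by (i) and (ii). So the operator $Z=R_jx^{\dagger*}-\rho(x)^*R_i$ satisfies
\[ZZ^*=R_jx^{\dagger*}x^\dagger R_j^*-(R_ix^\dagger R_j^*)^*\rho(x)-\rho(x)^*(R_ix^\dagger R_j^*)+\rho(x)^*\rho(x)\approx0.\qedhere\]
\end{proof}

\begin{theorem}\label{main}
Let $(W,S)$ be a Coxeter system, and let $A$ be a unital C$^*$-algebra with an expected $W$-decomposition of finite type over $\I$. For every $i\in\I$, the map $\Phi_i:\Cm(i)\to\CC(i)$ is a $*$-isomorphism, and
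\begin{equation}\label{inverse}
T=\lim R_i\Phi_i(T)R_i^*\qquad\text{in norm, for all }T\in\Cm(i).
\end{equation}
\end{theorem}
\begin{proof}
By Lemma \ref{intertwine}, we have $R_j\Phi(T)\approx TR_k$ when $T$ is a step from $j$ to $k$, or when $j=k$ and $T\in\rho(B_j)$. Applying this to one factor at a time gives $R_i\Phi(T)\approx TR_i$ for every path operator $T$ based at $i$. These operators span a dense subspace of $\Cm(i)$ and $\|R_i\|\leq1$, so the same holds for all $T\in\Cm(i)$. Multiplying on the right by $R_i^*$ gives \eqref{inverse}. Hence $\Phi_i$ is injective. It is surjective by Proposition \ref{onto}.
\end{proof}

\subsection{Applications}
Formula \eqref{inverse} also recovers \cite[Theorem 4.22, Corollary 4.24]{Les26}. It does so without the finiteness and faithfulness assumptions, and without the condition, imposed there for the WEP and the LLP, that $\CC(i)$ be the global covariance algebra.

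\begin{corollary}\label{approx}
In the setting of Theorem \ref{main}, fix $i\in\I$. The identity of $\CC(i)$ is a point-norm limit of maps which factor, by completely positive contractions, through finite direct sums of matrix algebras over the $B_k$. Consequently $\CC(i)$ is nuclear (resp.\ is exact, has the WEP, has the LLP) if and only if the same is true of every $B_k$.
\end{corollary}
\begin{proof}
Let $\F$ be the disjoint union of the frames $\F_i(w)$ with $g_w\neq0$, and put $c_\xi=\psi_i(g_w)\rho(\xi)$ for $\xi\in\F_i(w)$. Then $R_i=\sum_{\xi\in\F}c_\xi V_\xi^*$. Let $n_k$ be the number of $\xi\in\F$ with $k(\xi)=k$. The map $T\mapsto R_iTR_i^*$ factors through $\bigoplus_kM_{n_k}(B_k)$ as the composition of
\[T\longmapsto\bigl(\langle\xi,T\zeta\rangle\bigr)_{k(\xi)=k(\zeta)}\qquad\text{and}\qquad(b_{\xi,\zeta})\longmapsto\sum_{k(\xi)=k(\zeta)}c_\xi\,\rho(b_{\xi,\zeta})\,c_\zeta^*.\]
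Both maps are completely positive. They are contractive because $\sum_\xi\theta_{\xi,\xi}$ is a projection and $\sum_\xi c_\xi c_\xi^*=1$. By Lemma \ref{fock} and (R1), $\Cm(i)$ contains $\rho(x)\rho(y)^*$ for all $x\in X_{i,k}(u)$ and $y\in X_{i,k}(v)$. By (R4) it therefore contains $\psi_i(\D)$. So the second map takes its values in $\Cm(i)\cong\CC(i)$, and \eqref{inverse} gives the first assertion.

A C$^*$-algebra $C$ is nuclear, has the WEP, or has the LLP exactly when $C\otimes_{\max}Q=C\otimes_{\min}Q$ for all $Q$, for $Q=C^*(\mathbb F_\infty)$, or for $Q=B(\ell^2)$, respectively \cite[Proposition 1.1]{Kir93}. It is exact exactly when its completely positive contractions into algebras $B(H)$ are nuclear, by \cite[Theorem 3.9.1]{BO08} and Arveson's extension theorem. Each of these conditions passes to matrix algebras, to finite direct sums, and along approximate factorizations by completely positive contractions. This proves one implication.

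Conversely, $\CC(i)$ contains the image of $A$ by (D1), (D3) and \eqref{steps}. The identity of $B_k$ thus factors as $B_k\to\CC(i)\to B_k$, where the second map is $T\mapsto\langle\eta_k,T\eta_k\rangle$.
\end{proof}

\end{document}
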